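# Gauge-invariant completions of multi-pseudoscalar mediated dark matter models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark matter models with several pseudoscalar mediators owe their mono-Higgs signal to trilinear Higgs couplings that are usually chosen by hand. For any number of mediators, we determine exactly which choices can come from a renormalisable gauge-invariant theory with an aligned Higgs boson and a stable tree-level vacuum. The answer is a set of sum rules and one inequality, and the proof constructs the completion. We deduce sharp upper bounds on the mono-Higgs couplings, and a closed formula for the full range of the loop-induced Higgs coupling of dark matter. We then turn to the two-mediator benchmarks of Banerjee et al., in which a resonance funnel survives the high-luminosity LHC. Unless the mediators are nearly degenerate, these benchmarks have no two-mediator completion. If their mono-Higgs coupling is kept and the other trilinear couplings are freed, the funnel of a 50 GeV particle is either theoretically excluded or has a Higgs-exchange scattering cross section above $4\times10^{-49}\,\mathrm{cm}^2$, whatever the quark coupling and the cosmological history.

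## 1 Introduction

A pseudoscalar mediator allows a weakly interacting dark matter (DM) particle to annihilate efficiently while hardly scattering off nuclei. A single such mediator cannot couple to both quarks and singlet DM in a renormalisable gauge-invariant way. The usual remedy is the two-Higgs-doublet plus pseudoscalar model (2HDM+$a$), which contains two pseudoscalars and predicts resonant mono-Higgs and mono-$Z$ production [1–4]. An effective description of this class of models was given in ref. [5].

Banerjee, Bélanger, Bhatia, Fuks and Raychaudhuri [6] proposed to classify such models by their number of mediators, without specifying a completion. They studied two pseudoscalars with three free trilinear Higgs couplings. They fixed the coupling responsible for $P_2\to P_1h$ at 1 TeV from a narrow-width requirement, and took the other two below 2 GeV. They found that mono-Higgs searches then give strong constraints. They also found that a funnel near $m_{P_1}=2m_\chi$ escapes the high-luminosity LHC (HL-LHC), all the more so if the relic density is diluted. This leaves two questions open: which trilinear couplings are possible, and how can the funnel be tested?

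Existing answers concern the 2HDM+$a$. Its loop-induced direct detection rate was calculated in refs. [1,7,8]. The work closest to ours is that of Abe, Fujiwara, Hisano and Shoji [9]. They bounded the portal couplings using vacuum stability and maximised the scattering rate for degenerate heavy scalars, treating the general competing vacua numerically. Later work scans the same model [10,11] or uses an effective theory with one mediator [12]. We know of no necessary and sufficient criterion for a general multi-mediator model.

In this article we provide such a criterion for any number $N$ of mediators (theorems 1 and 2). It gives sharp bounds on the mono-Higgs couplings (corollaries 1 and 2) and the exact range of the Higgs-exchange scattering amplitude (theorem 3). Together, these results give a test of the funnel of ref. [6]. All results are analytic, and the numbers quoted are evaluations of the formulae displayed.

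Section 2 defines the models and their completions, and section 3 proves the criteria. Section 4 derives the phenomenological consequences, and section 5 concludes.

## 2 Simplified models with many pseudoscalar mediators

### 2.1 From two mediators to $N$ mediators

We consider a Dirac singlet $\chi$ and real pseudoscalars $P=(P_1,\dots,P_N)^T$, with

$$
\mathcal L\supset-\frac12P^T(M^2+hT)P-\sum_q\frac{m_q}{v}\,\bar q i\gamma_5q\;g^TP-\bar\chi i\gamma_5\chi\;y^TP .\tag{2.1}
$$

Here $h$ is the Higgs boson, $v=246$ GeV, and $M=\mathrm{diag}(m_{P_1},\dots,m_{P_N})$ has positive entries in increasing order. The vectors $g$ and $y$ are real, and $T$ is a real symmetric matrix. Its off-diagonal entries drive the mono-Higgs decays $P_j\to P_ih$.

The model of ref. [6] has $N=2$ and

$$
g\propto g_q\begin{pmatrix}\cos\theta\\-\sin\theta\end{pmatrix},\qquad
y=y_\chi\begin{pmatrix}\sin\theta\\ \cos\theta\end{pmatrix},\qquad
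T=-\begin{pmatrix}2m_{22}&m_{11}\\ m_{11}&2m_{33}\end{pmatrix}.\tag{2.2}
$$

Its benchmarks use $\theta=\pi/4$, $y_\chi=1$, $m_{11}=1$ TeV and $|m_{22}|,|m_{33}|\le2$ GeV. The heavier mass is either $m_{P_2}=3.7\,m_{P_1}$ or $m_{P_2}=500$ GeV.

### 2.2 Gauge-invariant completions

A *completion* of (2.1) is a renormalisable theory with the Standard Model gauge group, the Standard Model fermions, $\chi$, and any number of scalars in any representations. We require the following.

1. The potential and the vacuum conserve $CP$. Only doublets and singlets have vacuum expectation values, and $\chi$ couples only to $CP$-odd scalars.
2. The Higgs boson is aligned, and the $P_i$ are neutral $CP$-odd mass eigenstates with the couplings (2.1).
3. The electroweak vacuum is a global minimum of the tree-level potential.
4. The quartic self-interaction of the mediators obeys $V_4(P)\le\frac14\lambda_P(P^TP)^2$, for a given $\lambda_P\ge0$.

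The constant $\lambda_P$ enters the criteria only through

$$
\kappa=\sqrt{\lambda\lambda_P},\qquad \lambda=\frac{m_h^2}{2v^2}=0.129 .\tag{2.3}
$$

At high energy, the $s$-wave amplitude for $PP\to PP$ with $V_4=\lambda_PP^4/4$ is $-6\lambda_P/32\pi$. Perturbative unitarity therefore implies condition 4 with $\lambda_P=8\pi/3$, that is, $\kappa=1.04$. Below, "sharp" always means sharp at fixed $\lambda_P$.

The central element $-1\in SU(2)_L$ reverses the sign of fields with half-integer isospin and leaves the others unchanged. It acts on the physical neutral $CP$-odd fields as a symmetric orthogonal matrix $\Sigma$.

We call a completion *closed* if no pseudoscalar other than the $P_i$ couples to quarks or to $\chi$, and if $\Sigma$ preserves the span of the $P_i$. Every completion is closed once all of its neutral $CP$-odd states are counted as mediators. Since quarks couple only to doublets and $\chi$ only to singlets, a closed completion has

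$$
\Sigma g=-g,\qquad \Sigma y=y .\tag{2.4}
$$

For $N=2$ and non-zero $g$ and $y$, the first requirement in the definition implies the second, because the two eigenvectors (2.4) span the plane. In that case "closed" simply means that there are only two mediators, whatever other scalars exist.

## 3 Theoretical constraints

### 3.1 The potential along the pseudoscalar directions

Let $\Phi_0$ be the doublet that carries the whole electroweak vacuum expectation value. Set $\Phi_0=(0,\varphi/\sqrt2)^T$ with $\varphi=v+h$, allow $P$ to vary, and hold all other fields at their vacuum values. We normalise the potential to vanish in the vacuum. Renormalisability, $CP$ and alignment then give, exactly,

$$
V=\frac\lambda4(\varphi^2-v^2)^2+\frac12P^T\mathcal M(\varphi)P+V_4(P),\qquad
\mathcal M(\varphi)=A+\varphi\,\mu+\frac12\varphi^2Q ,\tag{3.1}
$$

with $\mathcal M(v)=M^2$ and $\mathcal M'(v)=T$. We write $B\succeq0$ when a matrix $B$ is positive semi-definite.

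**Lemma.** *In every completion,*

$$
\mathcal M(\varphi)+\kappa\,|\varphi^2-v^2|\succeq0\quad\text{for all real }\varphi .\tag{3.2}
$$

*In a closed completion one also has*

$$
\mathcal M(-\varphi)=\Sigma\,\mathcal M(\varphi)\,\Sigma .\tag{3.3}
$$

*Conversely, any real symmetric quadratic $\mathcal M$ and symmetric orthogonal $\Sigma$ obeying (2.4), (3.2) and (3.3) are realised by a closed completion.*

*Proof.* Put $\delta=|\varphi^2-v^2|$ and $P=rx$, with $x$ a unit vector. Conditions 3 and 4 give

$$
\lambda\delta^2+2r^2\,x^T\mathcal Mx+\lambda_Pr^4\ge0 .
$$

The choice $r^2=\delta\sqrt{\lambda/\lambda_P}$ yields (3.2). The case $\delta=0$ follows by continuity, and the case $\lambda_P=0$ by taking $r\to\infty$. Equation (3.3) expresses invariance under the central element, which maps $(\varphi,P)$ to $(-\varphi,\Sigma P)$.

For the converse, diagonalise $\Sigma$. By (3.3), $A$ and $Q$ are block diagonal and $\mu$ is block off-diagonal. Introduce a doublet $\Phi_a$ for each eigenvalue $-1$ and a real $CP$-odd singlet $S_i$ for each eigenvalue $+1$. Labelling the two blocks by $D$ and $S$, take

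$$
\begin{aligned}
V={}&\lambda\Big(\Phi_0^\dagger\Phi_0-\frac{v^2}2\Big)^2+\big(A_D+Q_D\,\Phi_0^\dagger\Phi_0\big)_{ab}\Phi_a^\dagger\Phi_b+\frac12\big(A_S+Q_S\,\Phi_0^\dagger\Phi_0\big)_{ij}S_iS_j\\
&+2\mu_{ai}\,S_i\,\mathrm{Im}(\Phi_0^\dagger\Phi_a)+\frac{\lambda_P}4R^4,\qquad R^2=2\Phi_a^\dagger\Phi_a+S_iS_i .
\end{aligned}\tag{3.4}
$$

Every field configuration is gauge equivalent to one with $\Phi_0=(0,\varphi/\sqrt2)^T$. The neutral $CP$-odd components of the $\Phi_a$, together with the $S_i$, then have the mass matrix $\mathcal M(\varphi)$. Each of the other three real components of the $\Phi_a$ has the mass matrix $\mathcal M_D(\varphi)$. This is a principal block of $\mathcal M(\varphi)$, so it also obeys (3.2). Hence, on the whole field space,

$$
V\ge\frac\lambda4\delta^2-\frac\kappa2\delta R^2+\frac{\lambda_P}4R^4=\frac14\big(\sqrt\lambda\,\delta-\sqrt{\lambda_P}R^2\big)^2\ge0 .
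$$

The electroweak vacuum is thus a global minimum. The field $h$ does not mix with any other field, so it is aligned.

By (2.4), $g$ lies in the doublet block and $y$ in the singlet block. We couple $\chi$ to $y_iS_i$, down-type quarks to $\Phi_0+g_a\Phi_a$, and up-type quarks to the conjugate of $\Phi_0-g_a\Phi_a$, following the flavour-aligned structure of ref. [13]. This reproduces (2.1). ∎

In (3.4), the charged and $CP$-even partners of the mediators have the squared-mass matrix $\mathcal M_D(v)$. They can be made heavier by adding a positive multiple of $\sum_a[(\Phi_0^\dagger\Phi_0)(\Phi_a^\dagger\Phi_a)-(\mathrm{Im}\,\Phi_0^\dagger\Phi_a)^2]$. This term is non-negative and leaves (3.1) unchanged.

### 3.2 Completions without additional mediators

The lemma becomes a condition on the parameters of the simplified model when written in terms of

$$
K=M^2-vT .\tag{3.5}
$$

**Theorem 1.** *The model (2.1) has a closed completion if and only if there is a symmetric orthogonal matrix $\Sigma$ such that*

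$$
\Sigma g=-g,\qquad\Sigma y=y,\qquad\Sigma K=K\Sigma ,\tag{3.6}
$$

*and*

$$
|x^TKx|\le|Mx|\,|M\Sigma x|+2\kappa v^2|x|^2\quad\text{for all }x\in\mathbb R^N .\tag{3.7}
$$

*A matrix $\Sigma$ obeying (3.6) exists if and only if*

$$
g^TK^ny=0,\qquad n=0,\dots,N-1 .\tag{3.8}
$$

*It is unique when the vectors $K^ng$ and $K^ny$ together span $\mathbb R^N$.*

*Proof.* In a closed completion, $K=A-\frac12v^2Q$, which commutes with $\Sigma$ by (3.3). Conversely, if $K$ commutes with $\Sigma$, define $A$, $\mu$ and $Q$ by

$$
2v\mu=M^2-\Sigma M^2\Sigma,\qquad 2A+v^2Q=M^2+\Sigma M^2\Sigma,\qquad 2A-v^2Q=2K .
$$

The resulting $\mathcal M$ obeys (3.3), with $\mathcal M(v)=M^2$ and $\mathcal M'(v)=T$.

It remains to translate (3.2). Substitute $\varphi=v(1-t)/(1+t)$ and multiply by $(1+t)^2$. Using continuity at $t=-1$ and at $\varphi=-v$, we find that (3.2) is equivalent to

$$
M^2+2tK+t^2\,\Sigma M^2\Sigma+4\kappa v^2|t|\succeq0\quad\text{for all real }t .\tag{3.9}
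$$

Take the expectation value in $x$, divide by $2|t|$, and minimise over the sign and modulus of $t$. The result is (3.7), and each step is reversible.

If (3.6) holds, $g$ and $K^ny$ lie in different eigenspaces of $\Sigma$, which gives (3.8). If (3.8) holds, it extends to all $n$ by the Cayley–Hamilton theorem. The span of the $K^ng$ is then invariant under $K$ and orthogonal to $y$. We set $\Sigma=-1$ on this span and $\Sigma=+1$ on its orthogonal complement. Finally, (3.6) fixes the action of $\Sigma$ on all $K^ng$ and $K^ny$, which proves the uniqueness statement. ∎

The sum rules (3.8) can be tested without knowing the electroweak charges of the mediators. The single inequality (3.7) covers both boundedness from below and all competing vacua.

For one doublet and one singlet, the singlet direction of (3.7) gives

$$
-2\kappa v\le T_{SS}\le\frac{2M^2_{SS}}{v}+2\kappa v .
$$

With equal portal couplings $c_1=c_2=T_{SS}/2v$, these are the conditions (3.18) and (3.5) of ref. [9].

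### 3.3 Completions with additional mediators

If further mediators are allowed, the sum rules disappear and $Q$ becomes independent of $T$. We then need a bound $\lambda_{hP}$ on the $h^2P^2$ couplings.

**Theorem 2.** *The model (2.1) has a completion with $Q\preceq\lambda_{hP}$ if and only if*

$$
M^2+hT+\frac12\lambda_{hP}h^2+\kappa\,|h(h+2v)|\succeq0\quad\text{for all real }h .\tag{3.10}
$$

*When it does, $2N$ pseudoscalars suffice.*

*Proof.* We have $\mathcal M(v+h)=M^2+hT+\frac12h^2Q$, so necessity follows from (3.2).

For sufficiency, let $L(\varphi)=M^2+(\varphi-v)T+\frac12\lambda_{hP}(\varphi-v)^2$ and double the model:

$$
\hat{\mathcal M}(\varphi)=\begin{pmatrix}L(\varphi)&0\\0&L(-\varphi)\end{pmatrix},\quad
\hat\Sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\hat g=\begin{pmatrix}g\\-g\end{pmatrix},\quad
\hat y=\begin{pmatrix}y\\y\end{pmatrix}.
$$

Equations (2.4) and (3.3) hold by construction. Both blocks obey (3.2), because $|\varphi^2-v^2|$ is even in $\varphi$. The lemma supplies a completion whose first $N$ pseudoscalars have the couplings (2.1). ∎

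## 4 Consequences for multi-pseudoscalar mediated dark matter

### 4.1 The impact on the mono-Higgs couplings

The width of $P_j\to P_ih$ is $T_{ij}^2\beta/(16\pi m_{P_j})$, where $\beta$ is the two-body phase-space factor. Theorem 1 bounds it in terms of the spectrum.

**Corollary 1.** *In a closed completion with any number of mediators, and for $i\neq j$,*

$$
|T_{ij}|\le\frac1{2v}\min_{t>0}\sqrt{B_i(t)B_j(t)},\qquad B_i(t)=\frac{m_{P_i}^2}{t}+t\,m_{P_N}^2+4\kappa v^2 .\tag{4.1}
$$

*Equality is attained with four mediators. For $\kappa=0$ the bound is $(m_{P_i}+m_{P_j})\,m_{P_N}/2v$.*

*Proof.* Since $\Sigma M^2\Sigma\preceq m_{P_N}^2$, equation (3.9) gives $2|x^TKx|\le\sum_lB_l(t)x_l^2$. Apply this to the two vectors with $x_i=B_i^{-1/2}$, $x_j=\pm B_j^{-1/2}$ and all other entries zero. Subtracting the two quadratic forms gives $2|K_{ij}|\le\sqrt{B_iB_j}$, and $K_{ij}=-vT_{ij}$.

For equality, take the masses $(m_{P_i},m_{P_j},m_{P_N},m_{P_N})$, let $\Sigma$ exchange the two pairs, and choose $g$ and $y$ according to (2.4). Take $K=K_1\oplus K_1$, where $K_1$ has zero diagonal and off-diagonal entry $K_{ij}$. The first block of (3.9) is non-negative exactly when (4.1) holds. The second block equals $t^2$ times the first block evaluated at $1/t$.

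For $\kappa=0$, the minimum in (4.1) lies at $t^2=m_{P_i}m_{P_j}/m_{P_N}^2$. ∎

**Corollary 2.** *Every two-mediator completion of the model (2.2) obeys*

$$
m_{11}\cos2\theta+(m_{22}-m_{33})\sin2\theta=\frac{m_{P_2}^2-m_{P_1}^2}{2v}\,\sin2\theta \tag{4.2}
$$

*and the sharp bound*

$$
|m_{11}|\le\frac{|\sin2\theta|}{2v}\,\big(m_{P_1}^2+m_{P_2}^2+4\kappa v^2\big).\tag{4.3}
$$

*Proof.* Equation (4.2) is $g^TKy=0$. The unit vectors $e_D\propto g$ and $e_S\propto y$ are therefore eigenvectors of $K$, with eigenvalues $k_D$ and $k_S$, and

$$
vm_{11}=\tfrac12(k_S-k_D)\sin2\theta .
$$

Inserting these vectors in (3.7) gives

$$
|k_D|\le|Me_D|^2+2\kappa v^2,\qquad|k_S|\le|Me_S|^2+2\kappa v^2 .\tag{4.4}
$$

Their sum is (4.3). Equality holds for $K=\frac12(\Sigma M^2+M^2\Sigma)+2\kappa v^2\Sigma$, which obeys (3.7) by the Cauchy–Schwarz inequality. ∎

The relation (4.2) is implicit in the 2HDM+$a$ couplings of ref. [4]. Here it holds whatever other scalars are present.

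For the benchmarks of ref. [6], equation (4.2) would require $m_{P_2}^2-m_{P_1}^2\le(45\ \mathrm{GeV})^2$. At $(m_{P_1},m_{P_2})=(100,500)$ GeV, for example, it demands $m_{22}-m_{33}=488$ GeV, whereas the benchmark allows at most 4 GeV. Wherever the decay $P_2\to P_1h$ is open, these benchmarks therefore have no two-mediator completion.

They do have completions with more mediators. For $m_{22}=m_{33}=0$, condition (3.10) holds as soon as $\lambda_{hP}\ge2m_{11}^2/(m_{P_1}+m_{P_2})^2$, which is 5.6 in this example. At that value, the construction of theorem 2 adds pseudoscalars at 0.54 and 1.14 TeV. These couple to quarks and to DM as strongly as $P_1$ and $P_2$ do.

### 4.2 The impact on direct detection

The same matrix $T$ generates a coupling $c_\chi h\bar\chi\chi$ at one loop. For $N=2$ this is known [1,7,8]. For general $N$ we obtain it from the Higgs low-energy theorem [14].

In a constant background $\varphi$, the on-shell self-energy of $\chi$ gives

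$$
\delta m_\chi=-\frac{m_\chi}{16\pi^2}\int_0^1dz\,z\;y^T\ln\!\big[z^2m_\chi^2+(1-z)\mathcal M(\varphi)\big]\,y+\text{const}.
$$

Differentiating the matrix logarithm at $\varphi=v$, we find

$$
c_\chi=-\frac{\partial\,\delta m_\chi}{\partial\varphi}=\frac{m_\chi}{16\pi^2}\,\mathrm{tr}(XT),\qquad X_{ij}=y_iy_jC_{ij},\tag{4.5}
$$

where

$$
C_{ij}=\int_0^1dz\,z\int_{z^2m_\chi^2/(1-z)}^\infty\frac{d\ell}{(\ell+m_{P_i}^2)(\ell+m_{P_j}^2)} .\tag{4.6}
$$

The matrix $X$ is a positive superposition of the matrices $ww^T$ with $w=(\ell+M^2)^{-1}y$. Hence $X\succeq0$.

Higgs exchange gives the spin-independent cross section

$$
\sigma_h=\frac1\pi\left(\frac{m_\chi m_n}{m_\chi+m_n}\right)^2\left(\frac{f_nm_n\,c_\chi}{v\,m_h^2}\right)^2\simeq5.7\times10^{-43}\,c_\chi^2\ \mathrm{cm}^2 .\tag{4.7}
$$

Here $m_n$ is the nucleon mass, and the numerical value is for $f_n=0.3$ and $m_\chi=50$–$100$ GeV. Box diagrams and the exchange of other $CP$-even scalars vanish with $g$ and are not included. Thus $\sigma_h$ is the part of the rate that survives at arbitrarily small quark coupling.

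For a symmetric matrix $J$, let $\mathrm{tr}|J|$ denote the sum of the moduli of its eigenvalues.

**Theorem 3.** *Fix $M$, $g$, $y$ and $\Sigma$ obeying (2.4), and let $W=\frac12(X+\Sigma X\Sigma)$. The values taken by $c_\chi$ in closed completions fill exactly the interval*

$$
\left|\frac{16\pi^2v}{m_\chi}\,c_\chi-\mathrm{tr}(XM^2)\right|\le\mathrm{tr}\,\big|M\Sigma WM\big|+2\kappa v^2\,\mathrm{tr}X .\tag{4.8}
$$

*This interval always contains $c_\chi=0$.*

*Proof.* The matrices $K$ allowed by theorem 1 form a convex set that is symmetric under $K\to-K$. They commute with $\Sigma$, so $\mathrm{tr}(XK)=\mathrm{tr}(WK)$. By (3.5) and (4.5), it suffices to show that the maximum of $\mathrm{tr}(WK)$ equals the right-hand side of (4.8). The matrix $J=M\Sigma WM$ is symmetric, because $W$ commutes with $\Sigma$.

*The value is attained.* Let $Z=\mathrm{sign}\,J$ and

$$
K=\tfrac12(\Sigma MZM+MZM\Sigma)+2\kappa v^2 .
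$$

This matrix commutes with $\Sigma$. Its quadratic form is $(M\Sigma x)^TZ(Mx)+2\kappa v^2|x|^2$, so it obeys (3.7). It gives $\mathrm{tr}(WK)=\mathrm{tr}|J|+2\kappa v^2\,\mathrm{tr}X$.

*The value is not exceeded.* We adapt the argument used by Fuchs and Caves for the fidelity of two quantum states [15]. By continuity we may take $W$ positive definite. Define

$$
\rho=W^{1/2}M^2W^{1/2},\qquad\tilde\rho=\Sigma\rho\Sigma,\qquad G=\rho^{-1/2}\big(\rho^{1/2}\tilde\rho\,\rho^{1/2}\big)^{1/2}\rho^{-1/2},
$$

so that $G\rho G=\tilde\rho$. Let $f_l$ be an orthonormal eigenbasis of $G$, with eigenvalues $\gamma_l>0$, and put $x_l=W^{1/2}f_l$. Then

$$
W=\sum_lx_lx_l^T,\qquad|Mx_l|^2=f_l^T\rho f_l,\qquad|M\Sigma x_l|^2=f_l^T\tilde\rho f_l=\gamma_l^2\,f_l^T\rho f_l .
$$

Summing (3.7) over the $x_l$ gives

$$
\mathrm{tr}(WK)\le\mathrm{tr}(G\rho)+2\kappa v^2\,\mathrm{tr}X .
$$

The trace $\mathrm{tr}(G\rho)$ is the sum of the square roots of the eigenvalues of $\rho\tilde\rho=(\rho\Sigma)^2$. Since $\rho\Sigma$ has the same spectrum as $J$, this sum is $\mathrm{tr}|J|$.

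*The interval contains zero.* For each $w$ in the decomposition of $X$, we have $M^2w=y-\ell w$. Using $\Sigma y=y$,

$$
w^TM^2\Sigma w=y^Tw-\ell\,w^T\Sigma w\ge y^Tw-\ell\,|w|^2=w^TM^2w .
$$

Integrating gives $\mathrm{tr}|J|\ge\mathrm{tr}J\ge\mathrm{tr}(XM^2)$. ∎

The upper end of (4.8) gives the maximal Higgs-exchange rate at fixed masses, mixings, $y$ and $\lambda_P$, for any number of mediators. The last statement of the theorem shows that gauge invariance and stability alone never guarantee a signal. The blind spot can, however, be incompatible with a large mono-Higgs coupling, as we now show.

### 4.3 The fate of the funnel

We keep $\theta=\pi/4$, $y_\chi=1$ and $m_{11}=1$ TeV as in ref. [6], and allow arbitrary $m_{22}$ and $m_{33}$. We consider all two-mediator completions with $\lambda_P\le8\pi/3$. We take the funnel to be $2\le m_{P_1}/m_\chi\le2.4$, which is the range reported in ref. [6] for $m_\chi=50$ GeV.

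For $m_{P_2}=3.7\,m_{P_1}$, the bound (4.3) fails for every $m_{P_1}<127$ GeV. The whole funnel of a 50 GeV particle is then excluded.

For $m_{P_2}=500$ GeV, completions exist but leave little freedom. The sum rule (4.2) leaves one parameter,

$$
k=m_{P_1}^2+2vm_{22}=m_{P_2}^2+2vm_{33} .
$$

The eigenvalues of $K$ are $k\pm vm_{11}$, so (4.4) becomes

$$
|k|\le k_{\max}=\tfrac12\big(m_{P_1}^2+m_{P_2}^2\big)+2\kappa v^2-v|m_{11}| .\tag{4.9}
$$

This condition is also sufficient whenever $2v|m_{11}|\ge(m_{P_2}^2-m_{P_1}^2)^2/(m_{P_1}^2+m_{P_2}^2)$, as is the case here. To see this, put $\eta=2|k|-4\kappa v^2$ and $\tau=|t|+1/|t|\ge2$. For the unfavourable sign of $t$, the matrix (3.9) divided by $|t|$ has determinant

$$
m_{P_1}^2m_{P_2}^2\,\tau^2-\eta\,\big(m_{P_1}^2+m_{P_2}^2\big)\,\tau+\eta^2+\big(m_{P_2}^2-m_{P_1}^2\big)^2-4v^2m_{11}^2 .
$$

The two assumptions imply $\eta\le4m_{P_1}^2m_{P_2}^2/(m_{P_1}^2+m_{P_2}^2)\le2m_{P_1}m_{P_2}$. The diagonal entries are therefore non-negative, and the determinant increases with $\tau$. At $\tau=2$ it equals $(m_{P_1}^2+m_{P_2}^2-\eta)^2-4v^2m_{11}^2$, which is non-negative by (4.9).

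Equation (4.5) now reads

$$
c_\chi=\frac{y_\chi^2m_\chi}{32\pi^2v}\Big[(m_{P_1}^2-k)\,C_{11}+(m_{P_2}^2-k)\,C_{22}-2vm_{11}C_{12}\Big].
$$

Varying $k$ over (4.9) gives the exact floor

$$
|c_\chi|\ge\frac{y_\chi^2m_\chi}{32\pi^2v}\Big[\big|2vm_{11}C_{12}-m_{P_1}^2C_{11}-m_{P_2}^2C_{22}\big|-k_{\max}\,(C_{11}+C_{22})\Big],\tag{4.10}
$$

whenever the bracket is positive.

The loop functions are elementary. With $r_i=m_{P_i}^2/m_\chi^2$,

$$
C_{ii}=\frac{I'(r_i)}{m_\chi^2},\qquad C_{12}=\frac{I(r_2)-I(r_1)}{m_{P_2}^2-m_{P_1}^2},
$$

where, for $r\ge4$ and $z_\pm=\frac12\big(r\pm\sqrt{r^2-4r}\big)$,

$$
I(r)=\int_0^1dz\,z\ln\!\big[z^2+(1-z)r\big]=\frac12\big(z_+^2\ln z_-+z_-^2\ln z_+-r-1\big).
$$

Table 1 gives the resulting ranges at the two ends of the funnel, for both signs of $m_{11}$.

| $m_\chi$ [GeV] | $m_{P_1}$ [GeV] | $k_{\max}$ [GeV²] | $m_{P_1}^2C_{11}$ | $m_{P_2}^2C_{22}$ | $2v\lvert m_{11}\rvert C_{12}$ | $\sigma_h$ for $m_{11}=+1$ TeV | $\sigma_h$ for $m_{11}=-1$ TeV |
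|---|---|---|---|---|---|---|---|
| 50 | 100 | 9870 | 0.318 | 0.471 | 2.703 | 5.9–12 | 23–34 |
| 50 | 120 | 12070 | 0.344 | 0.471 | 2.502 | 4.4–9.4 | 21–31 |
| 100 | 200 | 24870 | 0.318 | 0.428 | 1.622 | 3.9–12 | 43–65 |
| 100 | 240 | 33670 | 0.344 | 0.428 | 1.462 | 1.8–8.6 | 37–59 |

*Table 1. Range of $\sigma_h$, in units of $10^{-49}\,\mathrm{cm}^2$, over all two-mediator completions with $m_{P_2}=500$ GeV, $\theta=\pi/4$, $y_\chi=1$ and $\lambda_P\le8\pi/3$.*

The interior of the funnel is covered by monotonicity. By (4.6), $C_{11}$ and $C_{12}$ decrease with $m_{P_1}$, while $m_{P_1}^2C_{11}$ increases. Write $k_{\max}=k_0+m_{P_1}^2/2$, with $k_0=4870$ GeV². For positive $m_{11}$, every term in the bracket of (4.10) is then smallest at the upper end of the funnel, except for $-k_0C_{11}$.

Evaluating that one term at the lower end, we find that the bracket exceeds 1.33 for $m_\chi=50$ GeV and 0.42 for $m_\chi=100$ GeV. Throughout the funnel, therefore,

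$$
\sigma_h>4\times10^{-49}\ \mathrm{cm}^2\quad(m_\chi=50\ \mathrm{GeV}),\qquad
\sigma_h>1.6\times10^{-49}\ \mathrm{cm}^2\quad(m_\chi=100\ \mathrm{GeV}).\tag{4.11}
$$

Neither $g_q$ nor the thermal history enters these bounds. They apply equally to the diluted scenarios of ref. [6], provided that $\chi$ is all of the DM.

At a mass of 40 GeV, the LZ limit is $2.2\times10^{-48}\,\mathrm{cm}^2$ [16], and XLZD projects $3\sigma$ evidence down to $3\times10^{-49}\,\mathrm{cm}^2$ [17]. The floor for the 50 GeV funnel lies above the latter value, while the floor for the 100 GeV funnel lies below it. For negative $m_{11}$, both funnels are near the present limit.

The floor relies on a large mono-Higgs coupling. For the first row of table 1 and positive $m_{11}$, it disappears below $m_{11}\simeq0.86$ TeV. In addition, $m_{11}=1$ TeV requires $\lambda_P>7$ at this point, so loop corrections to the potential may be substantial.

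A safer benchmark saturates (4.3) with $\lambda_P=1.5$. For the same masses this fixes

$$
m_{11}=745\ \mathrm{GeV},\qquad m_{22}=-20\ \mathrm{GeV},\qquad m_{33}=-508\ \mathrm{GeV}.
$$

With the partners of the mediators heavy enough not to be produced in $P_2$ decays, and at small $g_q$, the branching ratio of $P_2\to P_1h$ is 0.67. The original benchmark gives 0.78, so most of the mono-Higgs rate is retained. This point predicts $\sigma_h=3.5\times10^{-49}\,\mathrm{cm}^2$.

## 5 Conclusions

We have found necessary and sufficient conditions for a simplified model with any number of pseudoscalar mediators to have a renormalisable, gauge-invariant and stable completion. Without additional mediators, they are the sum rules (3.8) and the inequality (3.7). With additional mediators, they reduce to (3.10). These conditions involve only the parameters of the simplified model and bounds on quartic couplings, so they can be imposed while keeping the model-independent approach of ref. [6].

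The criteria replace the narrow-width choice of the mono-Higgs coupling by the sharp bounds (4.1) and (4.3). They also give the exact range (4.8) of the Higgs-exchange amplitude, whose maximum was previously studied for two mediators [9]. For the benchmark mono-Higgs coupling of ref. [6], the funnel left open by the HL-LHC either has no two-mediator completion or obeys the floor (4.11).

We have not closed the funnel in general. Theorem 3 shows that a stable blind spot always exists when $T$ is unrestricted, and (4.11) need not hold with more than two mediators. Our criteria assume $CP$ conservation, alignment, no new quarks and absolute stability at tree level. The completions that saturate them have not been confronted with flavour or collider data, or with coupled-channel unitarity. Such constraints can only shrink the allowed set, so our upper bounds and floors would remain valid.
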